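\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vp}{\varphi}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Tangent chords and visual angles]{Determination of convex polygons by tangent chords and by visual angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex polygon containing the closed unit disc in its interior is determined, among all convex bodies, by the lengths of its chords tangent to the unit circle. This settles the planar Barker--Larman problem when one of the two bodies is a polygon, and gives a positive answer for a typical convex body. We also prove that a convex polygon inside a circle is determined, among all compact convex sets, by the angles it subtends at the points of the circle. The proofs use the dynamics generated by chord involutions, and its extension to a birational mapping of the complex plane.
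\end{abstract}

\maketitle

\section{Introduction}

Barker and Larman \cite{BL} asked whether a convex body containing a ball in its interior is determined by the volumes of its sections by the hyperplanes tangent to the ball. In the plane the answer is positive if the body is a concentric disc \cite{Sa}, \cite{BL}. It is also positive if \emph{both} bodies under comparison are polygons \cite{XMC} or, in any dimension, polytopes \cite{Ya}. Uniqueness from the tangents to two suitably placed inner bodies was proved in \cite{YZ}. In dimension four, a counterexample to the original question was recently found by Haddad \cite{Had}.

The dual planar problem is to recover a convex set lying inside a circle from the angles it subtends at the points of the circle. Green \cite{Gr} showed that this is impossible in general. Kincses and Kurusa \cite{KK} proved that these data distinguish any two polygons. Kincses \cite{Ki} gave conditions under which a polygon is distinguished from all convex sets, and Kurusa \cite{Ku} proved that every polygon is distinguished from all piecewise $C^\infty$ convex domains.

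In this article we show that, in both problems, every polygon is distinguished from every other convex body. There is no condition on the position of the polygon and no condition on the regularity of the second body. The main result is the one on chords. The data of a polygon are piecewise analytic, but this does not directly force the second body to be a polygon, because the contributions of the two ends of a chord may compensate each other. We show that such a compensation would produce a connection between periodic orbits of a piecewise birational mapping, and then prove that no such connection exists. The planar Barker--Larman problem for two arbitrary bodies is not settled here.

\section{Statement of the problem, main results and plan of the proofs}

\subsection{Notation}
We identify $\R^2$ with $\C$, write $\langle\cdot,\cdot\rangle$ for the real inner product, and denote the open unit disc by $\Delta$. Convex bodies, polygons in particular, are compact and have nonempty interior. Powers of mappings denote iterates.

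\subsection{The problem}
Let $\mathcal K$ be the space of convex bodies containing $\overline\Delta$ in their interiors, with the Hausdorff metric. For $K\in\mathcal K$ let $\ell_K(\vp)$ be the length of the chord cut by $K$ on the tangent to the unit circle at $e^{i\vp}$. For a nonempty compact convex set $K\subset\Delta$ let $V_K(\vp)$ be the angle subtended by $K$ at $e^{i\vp}$.

\medskip
{\bf Question.} {\it Let $K$ be a polygon and let $L$ be an arbitrary convex body. Does $\ell_K=\ell_L$, or respectively $V_K=V_L$, imply $K=L$?}

\subsection{Main results}

\begin{theorem}\label{T:chords}
Let $K,L\in\mathcal K$, where $K$ is a polygon. If $\ell_K=\ell_L$, then $K=L$.
\end{theorem}

\begin{corollary}\label{C:typical}
For all $K\in\mathcal K$ outside a set of first Baire category, the only $L\in\mathcal K$ with $\ell_L=\ell_K$ is $L=K$.
\end{corollary}

\begin{theorem}\label{T:angles}
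Let $K\subset\Delta$ be a convex polygon and $L\subset\Delta$ a nonempty compact convex set. If $V_K=V_L$, then $K=L$.
\end{theorem}

\subsection{Plan of the proofs}
In Section 3 we express both kinds of data through a homeomorphism of the circle, and show that two distinct bodies with the same data share a periodic orbit. In Section 4 we attach a birational mapping to this orbit and estimate the degrees of its iterates. Section 5 extends an invariant arc of an area-preserving mapping to the complex domain, near a hyperbolic or parabolic fixed point. The main results are proved in Section 6, where two such extensions are glued into one Riemann surface. The gluing idea is due to Ushiki \cite{Us}, and complex continuation of invariant curves was used by Rychlik \cite{Ry} to solve the equichordal problem. The proof of Theorem \ref{T:angles} needs only Section 3. Section 7 contains concluding remarks.

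\section{Preliminaries}

\subsection{The circle mapping of a convex set}
Let $C\subset\Delta$ be nonempty, compact and convex. Put
$$h_C(\theta)=\max_{x\in C}\langle x,e^{i\theta}\rangle,\qquad \alpha_C=\arccos h_C\in(0,\pi).$$
If $|x|\le r<1$ on $C$, then $h_C^2+h_C'^2\le r^2$ for both one-sided derivatives, and hence $|\alpha_C'|\le r$. Therefore
\begin{equation}\label{E:f}
f_C(\theta-\alpha_C(\theta))=\theta+\alpha_C(\theta)
\end{equation}
defines an increasing bi-Lipschitz homeomorphism of $\R$. It commutes with the shift by $2\pi$, has one-sided derivatives everywhere, and determines $C$. Geometrically, the chord from $e^{i\vp}$ to $e^{if_C(\vp)}$ supports $C$ and has $C$ on its left.

From (\ref{E:f}) and monotonicity we obtain, at $\vp=\theta-\alpha_C(\theta)$,
\begin{equation}\label{E:compare}
\operatorname{sign}\big(f_{C'}(\vp)-f_C(\vp)\big)=\operatorname{sign}\big(h_C(\theta)-h_{C'}(\theta)\big).
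\end{equation}
In particular, $C'\subset C$ implies $f_{C'}\ge f_C$.

If $C$ is a single point $a$, then $f_a$ is a lift of the chord involution $\tau_a(X)=(a-X)/(1-\bar aX)$, $X=e^{i\vp}$; see \cite[Section 7]{Ag}. Thus $f_a^{-1}=f_a-2\pi$ and
\begin{equation}\label{E:m}
m:=f_a'(\vp)=\frac{1-|a|^2}{|X-a|^2}=\frac{|\tau_a(X)-a|}{|X-a|}.
\end{equation}
The chord makes the angle $\alpha=(f_a(\vp)-\vp)/2$ with the vector $iX$ and has length $2\sin\alpha=(1+m)|X-a|$. Differentiating (\ref{E:m}), we get
\begin{equation}\label{E:second}
f_a''(\vp)=\frac{2m\cos\alpha}{|X-a|}=m(1+m)\cot\alpha .
\end{equation}
If $C$ is a polygon, then finitely many \emph{break points} (modulo $2\pi$) divide $\R$ into intervals, on each of which $f_C=f_a$ for a vertex $a$.

\subsection{The functional equation}
For $K\subset\Delta$ and $f=f_K$, the inscribed angle theorem gives
\begin{equation}\label{E:V}
V_K=\pi-\tfrac12(f-f^{-1}).
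\end{equation}
For $K\in\mathcal K$, define $t_K(\vp)>0$ by $e^{i\vp}(1+it_K(\vp))\in\partial K$. The polar body $K^\circ$ lies in $\Delta$, and the point of $\partial K$ in the direction $\theta$ is $e^{i\theta}/h_{K^\circ}(\theta)$. The tangents from this point touch the circle at the angles $\theta\mp\alpha_{K^\circ}(\theta)$. Hence, with $f=f_{K^\circ}$,
\begin{equation}\label{E:ell}
f(\vp)=\vp+2\arctan t_K(\vp),\qquad \ell_K=t_K+t_K\circ f^{-1}.
\end{equation}
So in both problems equality of the data takes the form
\begin{equation}\label{E:main}
F(f(\vp)-\vp)+F(\vp-f^{-1}(\vp))=F(g(\vp)-\vp)+F(\vp-g^{-1}(\vp)).
\end{equation}
Here $f=f_C$ with $C$ a polygon, $g=f_{C'}$, and $F$ is the increasing function $F(s)=s$ or $F(s)=\tan(s/2)$.

\begin{lemma}\label{L:finite}
Suppose that (\ref{E:main}) holds and $f\ne g$. Then the components of $\{f\neq g\}$ are bounded, and their number is finite modulo $2\pi$. If $I$ is a component, then so is $f(I)=g(I)$, and $g-f$ has opposite signs on $I$ and $f(I)$.
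\end{lemma}

\begin{proof}
By (\ref{E:main}), $g-f$ and $g^{-1}-f^{-1}$ have the same sign. At $\vp=f(\psi)$ the latter has the sign of $f(\psi)-g(\psi)$. Hence $g-f$ takes both signs and has zeros. This gives all the assertions except finiteness.

Let $g<f$ on a component $I$, and suppose that $I$ contains no break point. On the corresponding interval of normal angles $\theta$ we have $h_C(\theta)=\langle a,e^{i\theta}\rangle$ for one vertex $a$, so this interval is shorter than $\pi$. At its ends $h_{C'}=h_C$. By sublinearity $h_{C'}\le h_C$ inside it, and (\ref{E:compare}) gives $g\ge f$ on $I$, a contradiction. So there are finitely many components with $g<f$, and $f$ maps them onto the remaining ones.
\end{proof}

\section{The return mappings and their degrees}

In this section $K,L\in\mathcal K$ are distinct, $K$ is a polygon, and $\ell_K=\ell_L=\ell$. We put $f=f_{K^\circ}$ and $g=f_{L^\circ}$.

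\subsection{The return mappings}\label{S:return}
By (\ref{E:ell}), the graphs of $t_K$ and $t_L$ are invariant under
$$S(\vp,t)=(\vp',\,\ell(\vp')-t),\qquad \vp'=\vp+2\arctan t,$$
and $S$ acts on them as $f$ and $g$, respectively.

Let a side of $K$ lie on the line $\Lambda=\{\langle x,e^{i\omega}\rangle=h\}$, where $h>1$. The point $e^{i\vp}(1+it)$ lies on $\Lambda$ when $t$ equals
$$T_\Lambda(\vp)=\frac{h-\cos(\vp-\omega)}{\sin(\omega-\vp)}.$$
Away from finitely many points modulo $2\pi$, the function $\ell$ coincides locally with a difference $T_\Lambda-T_{\Lambda'}$, $\Lambda\ne\Lambda'$. Replacing $\ell$ in $S$ by such a difference gives a \emph{branch} of $S$. A branch has Jacobian $-1$. It is birational in the coordinates $(X,t)$, where $X=e^{i\vp}$, because $X'=X(1+it)/(1-it)$. Trigonometric functions of $\vp$, including $\tan((\vp-\omega)/2)$, will be regarded as rational functions of $X$.

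Fix a component $I=(u,v)$ of $\{f\ne g\}$. By Lemma \ref{L:finite} there are an even $n>0$ and an integer $n'$ such that
$$G=g^n-2\pi n'$$
maps $I$ onto itself. Let $u_*$ be a fixed point of $G$, and choose one side of it. The first $n$ steps of $S$ use the same branches for all points of the graph of $t_L$ which are close to $u_*$ on that side. We call the composition of these branches the \emph{return mapping}. It is birational and preserves $d\vp\wedge dt$. It fixes $(e^{iu_*},t_L(u_*))$, is biholomorphic near this point, and acts as $G$ on the chosen side of the graph.

Denote by $\Phi$ the return mapping on the right of $u$. Let $\Lambda_j$ be the line of the side containing $e^{i\vp}(1+it_K(\vp))$ for $\vp$ slightly greater than $f^j(u)$. Its data $\omega_j,h_j,T_j$ are $n$-periodic in $j$. Since $g^j(u)=f^j(u)$, the iterates of $\Phi$ are given by the recurrence
\begin{equation}\label{E:rec}
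X_{j+1}=X_j\frac{1+it_j}{1-it_j},\qquad t_j+t_{j-1}=T_j(\vp_j)-T_{j-1}(\vp_j),
\end{equation}
where $X_j=e^{i\vp_j}$. The algebraic curve $\mathcal C_K=\{t=T_0(\vp)\}$ is $\Phi$-invariant.

\subsection{Growth of degrees}
Let $x_j=e^{i\vp_j}(1+it_j)$ be the intersection of two consecutive tangents. Its height in the direction $\omega$ is
\begin{equation}\label{E:height}
\cos(\vp_j-\omega)+t_j\sin(\omega-\vp_j)=\cos(\vp_{j+1}-\omega)-t_j\sin(\omega-\vp_{j+1}).
\end{equation}
Denote this rational function, taken at $\omega=\omega_j$, by $\lambda_j$, and put $y_j=\lambda_j-h_j$. By (\ref{E:rec}),
$$\delta_j:=t_j-T_j(\vp_j)=-t_{j-1}-T_{j-1}(\vp_j),$$
and therefore
\begin{equation}\label{E:y}
y_j=\delta_j\sin(\omega_j-\vp_j),\qquad y_{j-1}=\delta_j\sin(\omega_{j-1}-\vp_j).
\end{equation}
Since $\lambda_j=\cos\big(\frac{\vp_j+\vp_{j+1}}2-\omega_j\big)/\cos\frac{\vp_{j+1}-\vp_j}2$, we also have
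\begin{equation}\label{E:tan}
\tan\frac{\vp_j-\omega_j}2\,\tan\frac{\vp_{j+1}-\omega_j}2=\frac{1-\lambda_j}{1+\lambda_j}.
\end{equation}

We estimate degrees by counting preimages of special values, a method used for discrete equations by Halburd \cite{Hal}.

\begin{lemma}\label{L:growth}
Let $X_j,t_j$, $j\in\Z$, be meromorphic functions on a compact Riemann surface which satisfy (\ref{E:rec}). Suppose that all $X_j$ are nonconstant and $\delta_0\not\equiv0$. Then $\max_{|j|\le k}\deg y_j$ grows at least exponentially in $k$.
\end{lemma}

\begin{proof}
By (\ref{E:y}), no $y_j$ vanishes identically. Call a \emph{run} a maximal set of consecutive indices for which the lines $\Lambda_j$ are parallel. Within a run two opposite sides alternate, and $y_j=-y_{j-1}$.

Fix an index $j_0$ and put $\xi_j=\tan((\vp_j-\omega_{j_0})/2)$. For $j$ in the run of $j_0$, (\ref{E:tan}) becomes
\begin{equation}\label{E:xi}
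(\xi_j\xi_{j+1})^{(-1)^{j-j_0}}=\frac{1-\lambda_j}{1+\lambda_j}.
\end{equation}
All runs are finite. Otherwise, by periodicity, $\Z$ is a single run. On the real periodic orbit of $u$ we have $\lambda_j=h_j>1$ and $\xi_j\ne0,\infty$. Then (\ref{E:xi}) makes $|\xi_{j_0+2k}|$ strictly increasing in $k$, which is impossible.

Number the runs by $i\in\Z$. Let $d_i$ be the common degree of the functions $y_j$ in the $i$-th run, and put
$$D_i=d_{i-1}+d_{i+1}-2d_i .$$

\smallskip
\noindent{\it Step 1. We have $D_i\ge0$, and $D_i\ge2d_i$ if the run has more than one element.}

Let the run be $\{p,\dots,q\}$, and assume $d_i>0$. Let $j_0$ be in the run, and let $\lambda_{j_0}$ take the value $1$ or $-1$ at a point $z$, with multiplicity $r$. Then $y_{j_0}(z)=\pm1-h_{j_0}<0$. For $j$ in the run with $j-j_0$ even, $\lambda_j\equiv\lambda_{j_0}$. For $j-j_0$ odd, $\lambda_j(z)=h_j-y_{j_0}(z)>1$. Multiplying (\ref{E:xi}) over the run gives
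$$|\ord_z\xi_p|+|\ord_z\xi_{q+1}|\ge r .$$
The lines $\Lambda_{p-1}$ and $\Lambda_p$ are not parallel. So, by (\ref{E:y}), $y_{p-1}/y_p$ is a rational function of $\xi_p$ with simple poles at $0$ and $\infty$ and no others. Hence $y_{p-1}$ has a pole of order $|\ord_z\xi_p|$ at $z$. Likewise $y_{q+1}$ has a pole of order $|\ord_z\xi_{q+1}|$.

Summing over all such $z$ gives $2d_i\le d_{i-1}+d_{i+1}$. If the run has more than one element, we may use both parities of $j_0$. They give disjoint sets of points $z$, because $y_{j_0}(z)<0$. Thus $4d_i\le d_{i-1}+d_{i+1}$.

\smallskip
\noindent{\it Step 2. If all runs have one element, then $D_{j-2}+D_{j+2}\ge d_j$.}

Assume $d_j>0$, and take $j_0=j$ and $\omega=\omega_j$. If $\lambda_j(z)=-1$ with multiplicity $r$, then by (\ref{E:xi}) the orders of the poles of $\xi_j$ and $\xi_{j+1}$ at $z$ add up to at least $r$. Suppose that $\xi_{j+1}$ has a pole at $z$, so that $y_{j+1}$ has a pole of the same order. We claim that
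\begin{equation}\label{E:claim}
\lambda_{j+2}(z)\ne\pm1 .
\end{equation}
We have $X_{j+1}(z)=-e^{i\omega}$ and $y_j(z)=-1-h_j$. By (\ref{E:y}), $\delta_{j+1}$ has a pole at $z$. The function $T_{j+1}$ is finite at $X=\pm e^{i\omega}$, so $t_{j+1}$ has a pole and $X_{j+2}(z)=e^{i\omega}$. Evaluating at $z$ the two expressions (\ref{E:height}) for the height of $x_{j+1}$ in the direction $\omega$, we obtain
\begin{equation}\label{E:two}
-2-h_j=1+\big(\delta_{j+2}\sin(\omega-\vp_{j+2})\big)(z).
\end{equation}
Suppose that (\ref{E:claim}) fails. Then $y_{j+2}(z)$ is finite while $y_{j+1}(z)=\infty$, so $\omega_{j+2}\equiv\omega\pmod\pi$ by (\ref{E:y}). If $\Lambda_{j+2}=\Lambda_j$, the right side of (\ref{E:two}) is $1+y_{j+2}(z)\ge-h_j$. If $\Lambda_{j+2}$ is the opposite side, it is $1-y_{j+2}(z)>0$. Both contradict (\ref{E:two}), and the claim follows.

Thus this pole of $y_{j+1}$ was not counted in the proof of $D_{j+2}\ge0$, and its order is a surplus in that inequality. The recurrence keeps its form under the substitution $(\vp_j,t_j,\omega_j,h_j)\mapsto(-\vp_{-j},t_{-j-1},-\omega_{-j-1},h_{-j-1})$. So a pole of $\xi_j$ gives in the same way a surplus in $D_{j-2}\ge0$. Summing over $z$ proves Step 2.

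\smallskip
\noindent{\it Step 3.} Let $Q\ge3$ be a period of the sequence of runs. By Steps 1 and 2, all $D_i$ are nonnegative, and $D_{i-2}+D_i+D_{i+2}\ge d_i$ for all $i$ in some residue class modulo $Q$. For these $i$,
$$d_{i+Q}+d_{i-Q}-2d_i=\sum_{|k|<Q}(Q-|k|)D_{i+k}\ge d_i .$$
Some $i$ in this class has $d_i>0$. Otherwise all $d_i$ would vanish by convexity, whereas $y_{p-1}/y_p$ is nonconstant. For this $i$, the numbers $M_k=d_{i+kQ}+d_{i-kQ}$ satisfy $M_1\ge M_0>0$ and $M_{k+1}\ge3M_k-M_{k-1}$. Hence $M_{k+1}\ge2M_k$ for $k\ge1$.
\end{proof}

\subsection{Properties of $\Phi$}
We call \emph{monomial} the elements of $GL_2(\Z)\ltimes(\C^*)^2$, that is, the mappings $(\xi,\eta)\mapsto(a\xi^p\eta^q,b\xi^r\eta^s)$ with $ab\ne0$ and $ps-qr=\pm1$.

\begin{proposition}\label{P:Phi}
\begin{enumerate}[\rm(i)]
\item For small $\varepsilon>0$, no $\Phi$-invariant irreducible algebraic curve contains infinitely many points of the graph of $t_L$ over $(u,u+\varepsilon)$.
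\item The degrees of the iterates $\Phi^k$ grow exponentially.
\item No $\Phi^k$, $k\ge1$, is birationally conjugate to a monomial mapping.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) All the branches composing $\Phi$ are locally biholomorphic along the orbits of these points. So $\Phi$ induces an automorphism of the normalization of the projective closure of the curve. There $X_0,\dots,X_n$ are nonconstant, hence so are all $X_j$, and $\deg y_j$ is periodic in $j$. By Lemma \ref{L:growth}, $\delta_0\equiv0$. This contradicts $t_L\ne t_K$ on $I$.

(ii) Apply Lemma \ref{L:growth} to a line in the $(X,t)$-plane on which $\delta_0$ and all $X_j$ are nonconstant. On this line $\deg y_{j+kn}\le\mathrm{const}\cdot\deg\Phi^k$ for $0\le j<n$. It remains to recall that $\deg\Phi^{-k}=\deg\Phi^k$.

(iii) Suppose that $\Phi^k$ is monomial in birational coordinates $(\xi,\eta)$, with matrix $M$. By (ii), $M$ has no eigenvalue of modulus one. Then no power of the monomial mapping preserves an algebraic curve in $(\C^*)^2$. Indeed, a power of $M$ would permute the finitely many nonzero differences of exponents in the equation of such a curve. In particular, $\Phi^{2k}$ has no nonconstant invariant rational function. Hence its two invariant forms are proportional:
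\begin{equation}\label{E:forms}
\frac{d\xi\wedge d\eta}{\xi\eta}=c\,\frac{dX\wedge dt}{X},\qquad c\ne0 .
\end{equation}
The mapping $\Phi$ preserves $\mathcal C_K$ and is biholomorphic near a general point of it. So the orders of $\xi$ and $\eta$ along $\mathcal C_K$ form a fixed vector of $M$, and both are zero. By (\ref{E:forms}), $(\xi,\eta)$ is then a local biholomorphism into $(\C^*)^2$ at a general point of $\mathcal C_K$. The image of $\mathcal C_K$ is thus an invariant curve in $(\C^*)^2$, a contradiction.
\end{proof}

\section{Invariant arcs near a fixed point}

The fixed points of the return mappings need not be hyperbolic. The following lemma covers both cases. Its parabolic part is a variant of the construction of parabolic curves (cf. \cite{Hak}), adapted to a given Lipschitz arc. Put $U_R=\{w:|\arg(w-R)|<3\pi/4\}$.

\begin{lemma}\label{L:arc}
Let $\Psi$ be a real-analytic mapping near $0\in\R^2$, with $\Psi(0)=0$ and Jacobian $1$. Let $\sigma$ be Lipschitz on $[0,\varepsilon]$ and differentiable from the right at $0$, with $\sigma(0)=0$, and let $\Gamma$ be its graph over $(0,\varepsilon]$. Suppose that
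$$\Psi(x,\sigma(x))=\big(G(x),\sigma(G(x))\big),\qquad 0<G(x)<x .$$
Let $P$ be a holomorphic germ at $0\in\C^2$. Then there are a holomorphic mapping $Y$ into $\C^2$ and an affine mapping $A$ of $\C$ such that $\Psi\circ Y=Y\circ A$ and one of the following holds.
\begin{enumerate}
\item[\rm(h)] $A(w)=\mu w$ with $0<\mu<1$. The mapping $Y$ is defined near $0$, $Y(0)=0$, and $Y$ maps an interval $(-r,0)$ bijectively onto an initial part of $\Gamma$.
\item[\rm(p)] $A(w)=w+1$. The mapping $Y$ is defined on some $U_R$, tends to $0$ at infinity, and maps a ray $(r,\infty)$ bijectively onto an initial part of $\Gamma$. Either $P\circ Y\equiv0$, or $1/(P\circ Y)$ has polynomial growth at infinity in $U_R$.
\end{enumerate}
In both cases, $Y(A^kw)=Y(A^kw')$ for all large $k$ implies $w=w'$.
\end{lemma}

\begin{proof}
The vector $(1,\sigma'(0))$ is an eigenvector of $D\Psi(0)$, with eigenvalue $\mu=G'(0)\in(0,1]$. If $\mu<1$, then $0$ is a saddle and an initial part of $\Gamma$ lies on the local stable manifold. This manifold is analytic, and its linearizing parametrization gives (h).

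Let $\mu=1$, so that $D\Psi(0)$ is unipotent. Write $\Psi-\mathrm{id}=(B_1,B_2)$. On $\Gamma$ we have $B_1=G(x)-x$ and $|B_2|\le\mathrm{const}\,|B_1|$.

\smallskip
\noindent{\it Step 1. An asymptotic expansion of $\sigma$.}

The mapping $\Psi$ is the time-one mapping of a nonzero formal vector field with nilpotent linear part. The coefficients of the Jacobian of its flow are polynomial in time, and this Jacobian is $1$ at integer times. So the field has zero divergence. Its Hamiltonian is a nonzero series $H\in\R[[x,y]]$ with $H(0)=0$ and $H\circ\Psi=H$.

Let $H_N$ be the truncation of $H$ at degree $N$. Then
$$H_N\circ\Psi-H_N=(H-H_N)-(H-H_N)\circ\Psi$$
belongs to the ideal $(x,y)^N(B_1,B_2)$ of formal series. Being convergent, it belongs to the same ideal of convergent series. On $\Gamma$ it is therefore $O(x^N(x-G(x)))$. Summing along an orbit gives
\begin{equation}\label{E:flat}
H_N(x,\sigma(x))=O(x^{N+1})\quad\text{for every }N.
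\end{equation}
By the Weierstrass and Puiseux theorems, for some $\nu\ge1$ the series $H(s^\nu,y)$ is the product of a power of $s$, a unit, and finitely many factors $y-\sigma_i(s)$ with $\sigma_i\in s\C[[s]]$. By (\ref{E:flat}), the distance from $\sigma(s^\nu)$ to the nearest of sufficiently long truncations of the $\sigma_i$ is smaller than any prescribed power of $s$. Distinct series $\sigma_i$ differ at a finite order, and $\sigma$ is continuous. Hence one of them, $\hat\sigma$, is the asymptotic expansion of $\sigma(s^\nu)$ as $s\to+0$. Its coefficients are real.

\smallskip
\noindent{\it Step 2. The series $B_1(s^\nu,\hat\sigma(s))$ is not zero.}

Suppose that it is. As a Puiseux root of the nonzero analytic germ $B_1$, the series $\hat\sigma$ converges. Also $B_2(s^\nu,\hat\sigma(s))=0$. So the arc $\Gamma_0=\{(s^\nu,\hat\sigma(s)):s>0\}$ consists of fixed points and is disjoint from $\Gamma$. Let $W$ be the open region between $\Gamma_0$ and $\Gamma$ over a small interval $0<x<x_0$.

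We have $B_1(s^\nu,\hat\sigma(s)+z)=z^k(b(s)+O(z))$ with $b\not\equiv0$ analytic, and the width of $W$ is smaller than any power of $s$. Hence $B_1$ does not vanish in $W$, and is negative there as it is on $\Gamma$. This and the injectivity of $\Psi$ show that $\Psi(W)$ does not meet $\partial W$. Since $\Psi$ preserves orientation and fixes $\Gamma_0$ pointwise, $\Psi(W)$ meets $W$. Thus $\Psi(W)\subset W$. But $\Psi(W)$ omits a neighborhood of $(x_0,\sigma(x_0))$, which contradicts preservation of area.

\smallskip
\noindent{\it Step 3. Normalizing coordinates.}

By Step 2, $G(s^\nu)^{1/\nu}$ has an asymptotic expansion $\hat G(s)=s-cs^{q+1}+\cdots$ with $c>0$ and $q\ge1$. The formal curve $(s^\nu,\hat\sigma(s))$ is $\Psi$-invariant, and $\Psi$ acts on it by $\hat G$. Take a truncation $\tilde\sigma$ of $\hat\sigma$ and a truncated formal Fatou coordinate
$$w(s)=c_{-q}s^{-q}+\dots+c_ks^k+c_*\log s,\qquad c_{-q}>0,$$
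so that $w(\hat G(s))-w(s)-1$ vanishes to a high order. All coefficients are real. The inverse branch $s(w)\sim(c_{-q}/w)^{1/q}$ is holomorphic for large $w$ with $|\arg w|<7\pi/8$. Introduce local coordinates $(w,z)$ by
$$x=s^\nu,\qquad y=\tilde\sigma(s)+z\,\frac{w'(s)}{\nu s^{\nu-1}},\qquad s=s(w).$$
Then $dx\wedge dy=dw\wedge dz$, and $\Psi$ takes the form
$$(w,z)\mapsto(w+1+E_1(w,z),\ z+E_2(w,z)).$$
The change of coordinates loses only a fixed power of $s$. So the $E_i$ are holomorphic and bounded for $|z|\le|w|^{-a}$, where $a$ depends only on $q$ and $\nu$. Moreover $E_i(w,0)=O(|w|^{-N})$, where $N$ is as large as we please if the truncations are long enough.

In a slightly smaller domain, the Cauchy estimates give
$$\partial_zE_i=O(|w|^a),\qquad \partial_z^2E_i=O(|w|^{2a}),\qquad \partial_wE_i(w,0)=O(|w|^{-N}).$$
Since the Jacobian is $1$, it follows that $\partial_zE_2(w,0)=O(|w|^{a-N})$. Choose $b\ge2a+2$ and $N\ge b+2$. By Taylor's formula,
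\begin{equation}\label{E:E}
E_1=O(|w|^{-2}),\quad E_2=O(|w|^{-b-2})\qquad\text{for }|z|\le3|w|^{-b}.
\end{equation}

\smallskip
\noindent{\it Step 4. Construction of $Y$.}

For $w\in U_R$ consider the equations
\begin{equation}\label{E:fixed}
\begin{aligned}
\xi_k&=-\sum_{j\ge k}E_1(w+j+\xi_j,\zeta_j),\\
\zeta_k&=-\sum_{j\ge k}E_2(w+j+\xi_j,\zeta_j),\qquad k\ge0,
\end{aligned}
\end{equation}
in the space of sequences with the norm $\sup_k\max(|\xi_k|,|w+k|^b|\zeta_k|)$. In $U_R$ we have $\sum_{j\ge0}|w+j|^{-\gamma-1}=O(|w|^{-\gamma})$ for $\gamma>0$. By (\ref{E:E}), the right sides of (\ref{E:fixed}) map the ball of radius $2$ holomorphically into a ball of radius $O(1/R)$. For large $R$ they thus define a contraction of the unit ball.

Its fixed point is holomorphic in $w$ and has $\xi_k\to0$, and the points $(w+k+\xi_k,\zeta_k)$ form an orbit of $\Psi$. Let $Y(w)$ be the point with coordinates $(w+\xi_0,\zeta_0)$. Uniqueness gives $\Psi(Y(w))=Y(w+1)$. The last assertion of the lemma follows from $\xi_k\to0$, since the coordinates are one-to-one near the positive $w$-axis.

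Let $(w_k,z_k)$ be the orbit of a point of $\Gamma$ close to $0$. If $\tilde\sigma$ is long enough, then $z_k=O(w_k^{-b-1})$. By (\ref{E:E}), $w_k-k$ tends to a real number $w$, and $(w_k-k-w,z_k)$ is a small solution of (\ref{E:fixed}). So the point is $Y(w)$. The number $w$ depends continuously and injectively on the point, and tends to $+\infty$ as the point tends to $0$. Hence an initial part of $\Gamma$ is the image of a ray.

Finally, suppose that $P(s^\nu,\hat\sigma(s))\ne0$. Taking $b$ and the truncations large enough, we make $P(Y(w))$ asymptotic to the leading term of this series. If the series is zero and $P\not\equiv0$, then $\hat\sigma$ converges, and we take $\tilde\sigma=\hat\sigma$. In that case $E_2(w,0)=0$, all $\zeta_k$ vanish, and $P\circ Y\equiv0$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{T:chords}}
We use the following consequence of the classification of solvable subgroups of the Cremona group; see Urech \cite{Ur} and the earlier work of D\'eserti \cite{De}.

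\begin{theorem}[\cite{Ur}]\label{T:Cremona}
Let $\mathcal G$ be a solvable group of birational transformations of $\C^2$. Suppose that it contains an element whose iterates have exponentially growing degrees. Then $\mathcal G$ has a subgroup of finite index which is either cyclic or birationally conjugate to a group of monomial mappings.
\end{theorem}

Suppose that $K\ne L$, and keep the notation of Section \ref{S:return}.

\smallskip
\noindent{\it Step 1. A connection between two fixed points.}

The fixed points of $G$ in $I$ do not accumulate at $u$. Otherwise the corresponding points of the graph of $t_L$ would be fixed by $\Phi$, and infinitely many of them would lie on one irreducible algebraic curve of fixed points. This contradicts Proposition \ref{P:Phi}(i).

Let $u'\le v$ be the first fixed point of $G$ after $u$, and put $J=(u,u')$. One end of $J$, denoted $u_-$, repels the points of $J$, and the other end $u_+$ attracts them. Let $\Phi_\pm$ be the return mappings at $u_\pm$ on the side of $J$. One of them is $\Phi$.

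The $g$-orbit of a compact subinterval of $J$ converges, in the two time directions, to the periodic orbits of $u_\pm$, and it does so from one side. So only finitely many points of this subinterval ever reach a point where the formula for $\ell$ changes. Choose a smaller open interval $J_0$ free of such points. Choose a multiple $N$ of $n$ so large that, on the graph over $J_0$, the steps of $S$ after time $N$ are those of $\Phi_+$ and the steps before time $-N$ are those of $\Phi_-$.

Let $\gamma_\pm$ be the graph of $t_L$ over $g^{\pm N}(J_0)$. The inverse of the composition of the $2N$ intermediate branches is a birational mapping $\Theta$. It is locally biholomorphic along $\gamma_+$, and $\Theta(\gamma_+)=\gamma_-$. Let $P(X,t)$ be the product of the denominators of its two components, written in lowest terms. Then $P$ has no zeros on $\gamma_+$.

\smallskip
\noindent{\it Step 2. Two parametrizations of one curve.}

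Apply Lemma \ref{L:arc} to $\Phi_+$ at $u_+$ with this $P$, and to $\Phi_-^{-1}$ at $u_-$ with $P=1$. In the second case replace the parameter $w$ by $-w$. In the coordinates $(X,t)$ we obtain mappings $Y_\pm$ and affine mappings $A_\pm$ such that
\begin{equation}\label{E:Y}
\Phi_\pm^{\pm1}\circ Y_\pm=Y_\pm\circ A_\pm .
\end{equation}
The formula $Y_\pm=\Phi_\pm^{\mp k}\circ Y_\pm\circ A_\pm^k$ extends $Y_\pm$ meromorphically to $\C$. The arcs $\gamma_\pm$ are the images of real intervals $W_\pm$, and both parameters increase in the direction from $u_-$ to $u_+$. So $Y_-$ and $Z=\Theta\circ Y_+$ both parametrize $\gamma_-$.

The components of $Y_-$ are algebraically independent, and so are those of $Y_+$. Indeed, otherwise both arcs $\gamma_\pm$ lie on algebraic curves. Then the image of each $Y_\pm$ lies on an irreducible algebraic curve, which is $\Phi_\pm$-invariant by (\ref{E:Y}). At the end $u$ this contradicts Proposition \ref{P:Phi}(i).

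Let $\Sigma$ be the Riemann surface obtained by complete analytic continuation of $\gamma_-$. Its points are irreducible germs of analytic curves in $\mathbb P^1\times\mathbb P^1$. Both $Y_-$ and $Z$ lift to holomorphic mappings $\C\to\Sigma$.

These lifts are injective. If the lift of $Z$ were not, then, being open, it would take equal values at two points $w\ne w'$ outside any prescribed countable set. Outside a suitable countable set we can apply $\Theta^{-1}$ and all iterates of $\Phi_+$. This gives $Y_+(A_+^kw)=Y_+(A_+^kw')$ for all $k$, and so $w=w'$ by Lemma \ref{L:arc}. The same argument applies to $Y_-$.

By the uniformization theorem, a connected Riemann surface containing a copy of $\C$ either equals that copy or is the sphere. The surface $\Sigma$ is not compact, since the meromorphic functions $X$ and $t$ on it are algebraically independent. Hence both lifts are biholomorphic, and the two parameters differ by an affine mapping. This mapping carries $W_-$ increasingly onto $W_+$, so it is real and has positive slope. We identify the two parameters by means of it, and write $w$ and $W$ for the common parameter and interval. Then
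\begin{equation}\label{E:same}
Y_-=\Theta\circ Y_+ .
\end{equation}
The mapping $A_+$ is a translation to the right, or a contraction towards a point to the right of $W$. The same holds for $A_-$, with left in place of right.

\smallskip
\noindent{\it Step 3. Both ends are parabolic.}

In this case $Y_-$ is bounded for large $w$ with $|\arg(-w)|\le2\pi/3$. For large $w$ with $|\arg w|\le2\pi/3$, the mapping $Y_+$ is bounded and $1/(P\circ Y_+)$ has polynomial growth. By (\ref{E:same}), $Y_-$ has polynomial growth in a full neighborhood of infinity. Its components are therefore rational, which contradicts their algebraic independence.

\smallskip
\noindent{\it Step 4. At least one end is hyperbolic.}

Let $\mathcal F$ be the field generated over $\C$ by the components of $Y_-$. It is a field of rational functions in two variables. By (\ref{E:same}) it is also generated by the components of $Y_+$, and by (\ref{E:Y}) it is invariant under the group $\mathcal G$ generated by $A_-$ and $A_+$.

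This group of affine mappings is solvable. It contains a proper contraction, and its generators have no common fixed point in $\C$. So their commutator is a nontrivial translation, and $\mathcal G$ has no cyclic subgroup of finite index. The action on $\mathcal F$ is faithful, since an affine mapping that preserves $Y_-$ also preserves its injective lift.

Thus $\mathcal G$ is a solvable group of birational transformations of the plane, and it contains a conjugate of $\Phi$. By Proposition \ref{P:Phi}(ii) and Theorem \ref{T:Cremona}, a power of $\Phi$ is conjugate to a monomial mapping. This contradicts Proposition \ref{P:Phi}(iii). Hence $K=L$. \qed

\subsection{Proof of Corollary \ref{C:typical}}
Let $\mathcal N_k$ be the set of $K\in\mathcal K$ for which there is a convex body $L$, at Hausdorff distance at least $1/k$ from $K$, such that
$$(1+1/k)\overline\Delta\subset L\subset k\overline\Delta,\qquad \ell_L=\ell_K .$$
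By the Blaschke selection theorem, $\mathcal N_k$ is closed in $\mathcal K$. By Theorem \ref{T:chords} it contains no polygon, so it is nowhere dense. Every body which is not determined by its chords belongs to some $\mathcal N_k$. \qed

\subsection{Proof of Theorem \ref{T:angles}}
Put $f=f_K$ and $g=f_L$, and suppose that $f\ne g$. By (\ref{E:V}), $f-f^{-1}=g-g^{-1}$. Since $0<V_K<\pi$, we also have
\begin{equation}\label{E:f2}
\vp<f^2(\vp)<\vp+2\pi .
\end{equation}
Let $\Omega=\{\vp:f(\vp)-\vp>\pi\}$, regarded as a subset of the circle. It is the image of $\{h_K<0\}$ under $\theta\mapsto\theta-\alpha_K(\theta)$, so it is an arc or is empty. By (\ref{E:f2}), $f(\Omega)\cap\Omega=\emptyset$.

Let $u$ be the left end of a component on which $g<f$, and put $u'=f^{-1}(u)$. We claim that
\begin{equation}\label{E:Omega}
u\in\Omega\quad\text{or}\quad u'\in\Omega .
\end{equation}
There are vertices $a,a'$ of $K$ such that $f=f_a$ just to the right of $u$, and $f=f_{a'}$ just to the right of $u'$. The right derivative of a support function is attained at a point of contact. So there are $b,b'\in L$ such that $g$ has the same value and right derivative as $f_b$ at $u$, and as $f_{b'}$ at $u'$.

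By (\ref{E:compare}), $g\le f_b$ and $g^{-1}\ge f_{b'}^{-1}$. Consequently the analytic function
$$E=(f_b-f_{b'}^{-1})-(f_a-f_{a'}^{-1})$$
is nonnegative just to the right of $u$, and $E(u)=E'(u)=0$. Thus $E''(u)\ge0$.

Denote by $m,\tilde m,\mu,\tilde\mu$ the derivatives at $u$ of $f_a,f_b,f_{a'}^{-1},f_{b'}^{-1}$, respectively. Since $E'(u)=0$ and $g<f$ to the right of $u$,
$$\tilde m-m=\tilde\mu-\mu\le0 .$$
This inequality is strict. Otherwise, by (\ref{E:m}), the points $a'$ and $b'$ divide the same chord in the same ratio, so $a'=b'\in L$. Then $g\le f_{a'}=f$ just to the right of $u'$, whereas $g>f$ there by Lemma \ref{L:finite}.

Put $\alpha=(f(u)-u)/2$, $\alpha'=(u-u')/2$ and $q(m)=m(1+m)$. By (\ref{E:second}) and the identity $f_c^{-1}=f_c-2\pi$,
$$0\le E''(u)=\big(q(\tilde m)-q(m)\big)\cot\alpha+\big(q(\tilde\mu)-q(\mu)\big)\cot\alpha' .$$
Both coefficients are negative. The two cotangents are not both zero, since $\alpha+\alpha'<\pi$. So one of them is negative, which is (\ref{E:Omega}).

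By Lemma \ref{L:finite}, the $f$-orbit $O$ of $u$ on the circle is finite, and it splits into pairs to which (\ref{E:Omega}) applies. So $B=O\cap\Omega$ contains at least half of $O$. As $f(B)\subset O\setminus B$, we get $f(B)=O\setminus B$ and $f^2(B)=B$.

Since $\Omega$ is an arc, $B$ is a proper block of cyclically consecutive points of $O$. The mapping $f^2$ preserves cyclic order, so it fixes the first point of this block. This contradicts (\ref{E:f2}). Hence $f=g$ and $K=L$. \qed

\section{Concluding remarks}

\begin{itemize}
\item The proof of Theorem \ref{T:chords} relies on the fact that $\ell_K$ is piecewise rational. For a body bounded by other algebraic arcs, the return mappings are in general multivalued, and the argument does not apply as it stands.
\item In dimension three and higher, the volume of a tangent section no longer links just two boundary points. We do not know whether a polytope is determined by these volumes among all convex bodies, as it is among polytopes \cite{Ya}.
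\end{itemize}

\end{document}
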